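\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathscr K}
\newcommand{\OO}{\mathscr O}
\newcommand{\SHI}{\mathscr I}
\newcommand{\Sg}{\mathfrak S}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Valuations and Retractions in Masures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bozec and Gaussent which expresses, by means of root operators, the retractions of a generic segment lying over an LS path. It applies to split Kac--Moody groups of any type.
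\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

For a semisimple group, Gaussent--Littelmann~\cite{GL05} obtained the Mirkovi\'c--Vilonen (MV) cycles from the fibres of a retraction of the affine building over LS galleries. Ehrig~\cite{E10} computed the other retractions of a generic element of such a fibre, and found in this way the vertices of the MV polytope. Bozec--Gaussent~\cite[Theorem 3.3]{BG21} extended the computation to Kac--Moody groups, with Littelmann's paths in place of galleries and the masures of Gaussent--Rousseau~\cite{GR08} in place of buildings. Their theorem concerns the segments with a given end which retract onto an LS path $\pi$ from the sector germ $\Sg_{-\infty}$. It says that a generic one retracts from $w\Sg_{-\infty}$ onto a translate of $wf_w^{\max}(\pi)$. In affine type, they deduce that retractions yield the lower vertices of the polytopes of Baumann--Kamnitzer--Tingley~\cite{BKT14}. The proofs in \cite{E10} and \cite{BG21} cut the gallery or the path into sections of several kinds, and follow each section as the centre of the retraction moves. Their delicate point is to keep the parameters generic throughout the induction on $w$.

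The proof given here does not have to follow the parameters. Retractions are computed by valuations, so the generic retraction is also the \emph{largest} one. Two maxima can be compared by two inequalities, each of which requires a single witness, and both witnesses come from one $\mathfrak{sl}_2$ formula. We need no sections, flips, parabolic retractions or extended trees, and no result of~\cite{BG21}. That $f_w^{\max}$ is independent of the reduced expression of $w$ becomes a consequence instead of an input.

Several ingredients are borrowed. Lemma~\ref{valret} adapts Kamnitzer's description of semi-infinite orbits by valuations, whose generic values he uses to study MV cycles~\cite[\S2]{Ka10}. Formula~\eqref{pitman} is a form of the Pitman transform of Biane--Bougerol--O'Connell~\cite{BBO05}. Our spaces of lifts are analogues of the cells of~\cite{GL05} and of the construction of Baumann--Gaussent--Littelmann~\cite[\S4]{BGL24}. In finite type, root operators were related to root subgroups by Baumann--Gaussent~\cite{BaG08} and to retractions by Schwer~\cite{Sc15}, and Proposition~\ref{step} is in the same spirit.

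Section 1 collects standard facts and sets up the parameters that occur in the statement. Section 2 computes retractions by valuations. In Section 3 we treat one simple reflection and deduce the result, Theorem~\ref{main}. The second result of~\cite{BG21}, on the decorations of $\widehat{\mathfrak{sl}}_2$ polytopes, is a separate combinatorial statement which we do not consider.

\section{Recollections}

\subsection{The group and the masure}

The setting is that of~\cite[\S1]{BG21}. We fix a generalized Cartan matrix, not necessarily symmetrizable, realized by linearly independent simple roots $\alpha_i$ in a lattice $X$ and linearly independent simple coroots $\alpha_i^\vee$ in the dual lattice $Y$. We write $W^v$ for the Weyl group, $\Phi=\Phi^+\sqcup\Phi^-$ for the real roots, and $C^v_f$ for the open fundamental chamber of $\A=Y\otimes\R$.

Let $\KK=\CC(\!(t)\!)$, with valuation $\val$ and valuation ring $\OO$. Let $G$ be the split Kac--Moody group over $\KK$, with torus $T$, normalizer $N$, and root subgroups $x_\beta(\KK)$. Those with $\beta\in\Phi^\pm$ generate $U^\pm$. The masure~\cite{GR08,R16} is a $G$-set $\SHI=G\cdot\A$. An element $z\in T$ translates $\A$ in such a way that $\chi(zp)=\chi(p)-\val\chi(z)$ for $\chi\in X$. A representative $\bar w\in N(\CC)$ of $w\in W^v$ acts on $\A$ as $w$.

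Fix a dominant $\lambda\in Y$. A \emph{segment} is a map $[0,1]\to\SHI$ of the form $r\mapsto g(p+r\lambda)$, with $g\in G$ and $p\in\A$. A \emph{broken segment} is a map which agrees with a segment on each closed interval of a finite subdivision of $[0,1]$. Both notions are $G$-invariant. We use four basic properties of $\SHI$; see also the exposition~\cite{He26}.

\begin{enumerate}[label=\textbf{\alph*)}]
\item\label{iwa} For $p\in\A$, the group $U_p$ generated by the $x_\beta(c)$ with $\beta(p)+\val c\ge0$ fixes $p$, and $G=U^\pm NU_p$ (Iwasawa decomposition, \cite[4.7]{R16}). The $U^\pm$-orbit of $x\in\SHI$ meets $\A$ in a single point $\rho_\pm(x)$. The map $\rho_\pm$ is the retraction centred at the sector germ $\Sg_{\pm\infty}$. We write $\rho=\rho_-$, so that the retraction centred at $w\Sg_{-\infty}$ is
\[
\rho_{w\Sg_{-\infty}}(x)=w\rho(\bar w^{-1}x).
\]
\item\label{fix} The set of points of $\A$ fixed by $u\in U^\pm$ is closed, and stable under translation by $\pm\overline{C^v_f}$. Indeed it equals $\A\cap u\A$, which is a finite intersection of half-apartments~\cite{He22} and contains a translate of $\pm C^v_f$.
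\item\label{cut} For either sign, a segment can be cut into finitely many closed pieces of the form $u\eta$, where $u\in U^\pm$ and $\eta$ is an affine path in $\A$ with velocity in $W^v\lambda$ (\cite[4.3, 4.4]{GR08}, \cite[\S5]{R16}).
\item\label{panel} The negative local chambers at $p\in\A$ are the germs at $p$ of the cones $p-wC^v_f$. Let $C,C'$ be two adjacent ones, separated by $p+\ker\beta$, where $\beta\in\Phi$ and $\beta>\beta(p)$ on $C$. Let $g\in G$ fix $C$. If $\beta(p)\notin\Z$, then $g$ fixes $C'$. Otherwise $x_\beta(at^{-\beta(p)})^{-1}g$ fixes $C'$ for some $a\in\CC$ (\cite[4.3, 4.5]{GR08}, \cite[4.1]{GR14}).
\end{enumerate}

\subsection{The paths}

The LS paths of shape $\lambda$ starting at $0$ are those obtained from $r\mapsto r\lambda$ by the root operators $f_\alpha$, for $\alpha$ simple. Such a path $\pi$ is piecewise affine with velocities in $W^v\lambda$, it ends in $Y$, and the local minima of $\alpha\circ\pi$ are integers~\cite[\S4]{Li95}. Its translates by $Y$ are also called LS paths.

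Let $\pi$ be an LS path \emph{ending} at $0$, and $\alpha$ a simple root. Put
\[
h=\alpha\circ\pi,\qquad m(r)=\min_{[r,1]}h .
\]
The function $m$ is nondecreasing and $m\le0$. If $m(r)<h(r)$, then $m(r)$ is either $h(1)=0$ or a local minimum of $h$. Hence
\begin{equation}\label{integral}
m(r)<h(r)\quad\Longrightarrow\quad m(r)\in\Z .
\end{equation}
By definition, $f_\alpha$ reflects the part of $\pi$ along which $m$ climbs from $m(0)$ to $m(0)+1$, and translates the rest. Its last nonzero iterate $f_\alpha^{\max}$ thus reflects all the parts along which $m$ increases, and there $h=m$. The translate of $f_\alpha^{\max}\pi$ which ends at $0$ is therefore
\begin{equation}\label{pitman}
F_\alpha\pi:r\longmapsto\pi(r)-m(r)\alpha^\vee .
\end{equation}
Given a reduced expression $w=s_{i_1}\cdots s_{i_n}$, set $f_w^{\max}=f^{\max}_{\alpha_{i_n}}\cdots f^{\max}_{\alpha_{i_1}}$ and $F_w=F_{\alpha_{i_n}}\cdots F_{\alpha_{i_1}}$.

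\subsection{The parameters}

\begin{defi}
A \emph{lift} of an LS path $\pi$ is a broken segment $\sigma$ with $\rho(\sigma)=\pi$ and $\sigma(1)=\pi(1)$.
\end{defi}

Write $\pi'_-$ for the left derivative of $\pi$, and consider the pairs $(r,\beta)\in\left]0,1\right]\times\Phi^-$ such that
\[
\beta(\pi(r))\in\Z\quad\text{and}\quad\beta(\pi'_-(r))>0 .
\]
They record the walls which the reversed path leaves positively. They are finite in number, since only finitely many negative roots are positive on a given element of $W^v\lambda$. Number them $(r_j,\beta_j)$, with $r_1\ge\dots\ge r_\ell$, and put $n_j=-\beta_j(\pi(r_j))$. For $a\in\CC^\ell$ define
\[
u_a(r)=\prod_{j\,:\,r_j>r}x_{\beta_j}(a_jt^{n_j}),\qquad\sigma_a(r)=u_a(r)\,\pi(r),
\]
with $j$ increasing from left to right. Since the $j$-th factor fixes $\pi(r_j)$, the map $\sigma_a$ is a lift of $\pi$. The parameter set of~\cite[\S3.3]{BG21} is
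\[
P(\pi)=\{a\in\CC^\ell\mid\sigma_a\text{ is a segment}\},
\]
the segment being $[x,\pi(1)]$ with $x=\prod_{j=1}^\ell x_{\beta_j}(a_jt^{n_j})\,\pi(0)$.

The order chosen among equal times does not matter. Indeed, the roots attached to one time form a nilpotent set on which $n_j$ is linear in $\beta_j$. By the commutation relations~\cite[2.1.6]{GR08}, reordering them amounts to a polynomial automorphism of $\CC^\ell$.

The next lemma is the usual gallery argument, as in~\cite[Theorem 6.3]{GR08}.

\begin{lemm}\label{param}
Every lift $\sigma$ of $\pi$ is of the form $\sigma_a$.
\end{lemm}

\begin{proof}
Take any $a$. By \ref{fix} and \ref{cut}, there is a smallest $r$ such that $\sigma=\sigma_a$ on $[r,1]$. Suppose that $r>0$. Just before $r$, we have $\sigma=u_a(r)u\pi$ for some $u\in U^-$ fixing $p=\pi(r)$. By \ref{fix}, $u$ fixes the germ $C$ of $p-C^v_f$.

Let $w$ be the shortest element with $\pi'_-(r)=w\lambda$, and let $C'$ be the germ of $p-wC^v_f$. A minimal gallery from $C$ to $C'$ crosses exactly the hyperplanes $p+\ker\beta$ with $\beta\in\Phi^-$ and $\beta(w\lambda)>0$. Applying \ref{panel} along it, we find new values of the $a_j$ with $r_j=r$ such that $u$ and $\prod_{r_j=r}x_{\beta_j}(a_jt^{n_j})$ agree on $C'$, hence on its closure. For these values, $\sigma=\sigma_a$ on $[r-\varepsilon,1]$ for some $\varepsilon>0$. So $r$ must be one of the $r_j$, and changing $a$ makes it smaller. After finitely many changes, $r=0$.
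\end{proof}

A property holds for \emph{generic} $a$, or for a generic lift, if it holds on a nonempty Zariski open subset of $\CC^\ell$. Finitely many generic properties can be imposed at once.

\section{Valuations}

\subsection{Retractions as valuations}

Fix a basis $\Omega\subset X$ of $X\otimes\R$ made of regular dominant weights. For $p,p'\in\A$, write $p\preceq p'$ if $\omega(p)\le\omega(p')$ for all $\omega\in\Omega$. This is a partial order, which we extend pointwise to paths.

Given $\omega\in\Omega$ and a sign, let $L=\bigoplus_\chi L_\chi$ be the irreducible complex module of highest weight $\omega$ (sign $+$) or of lowest weight $-\omega$ (sign $-$). Let $v\in L$ be a nonzero vector of weight $\pm\omega$. As $L$ is integrable, $G$ acts on $L\otimes\KK$, and $U^\pm$ fixes $v$. For $p\in\A$ and $y=\sum y_\chi\in L\otimes\KK$, put
\[
\val_p(y)=\min_\chi\big(\val y_\chi+\chi(p)\big),
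\]
where $\val y_\chi$ is the order of $y_\chi$ as a Laurent series with coefficients in $L_\chi$.

\begin{lemm}\label{valret}
For $g\in G$ and $p\in\A$, we have $\pm\omega(\rho_\pm(gp))=\val_p(g^{-1}v)$.
\end{lemm}

\begin{proof}
The element $x_\beta(c)$ acts by $\sum_kc^ke_\beta^k/k!$, where the root vector $e_\beta$ maps $L_\chi$ to $L_{\chi+\beta}$. If $\beta(p)+\val c\ge0$, neither this element nor its inverse decreases $\val_p$. Hence $U_p$ preserves $\val_p$. Next, $\val_{np}(ny)=\val_p(y)$ for $n\in N$, as one sees directly for $n\in T$ and for $n\in N(\CC)$. Write $g\in U^\pm nU_p$ by \ref{iwa}. Then $\rho_\pm(gp)=np$ and
\[
\val_p(g^{-1}v)=\val_p(n^{-1}v)=\val_{np}(v)=\pm\omega(np).\qedhere
\]
\end{proof}

\subsection{Two consequences}

The first one is that generic retractions are extremal.

\begin{lemm}\label{generic}
Let $\pi$ be an LS path and $g\in G$. For generic $a$, the paths $\rho_\pm(g\sigma_a)$ do not depend on $a$, and every lift $\sigma$ of $\pi$ satisfies
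\[
\rho(g\sigma)\preceq\rho(g\sigma_a)\quad\text{and}\quad\rho_+(g\sigma_a)\preceq\rho_+(g\sigma).
\]
\end{lemm}

\begin{proof}
By Lemma~\ref{valret},
\[
\pm\omega\big(\rho_\pm(g\sigma_a(r))\big)=\val_{\pi(r)}\big(u_a(r)^{-1}g^{-1}v\big).
\]
As $r$, $\omega$ and the sign vary, only finitely many maps $a\mapsto u_a(r)^{-1}g^{-1}v$ occur. Each is a polynomial with coefficients in $L\otimes\KK$, because the $e_\beta$ are locally nilpotent. So they have finitely many nonzero weight components in all. Write each component as $t^kQ(a)$ plus terms of higher order in $t$, where $Q:\CC^\ell\to L_\chi$ is a nonzero polynomial map. Its valuation is at least $k$, with equality when $Q(a)\ne0$. Where none of the $Q$ vanishes, the displayed quantities therefore take their minimal values over $\CC^\ell$, for all $r$ at once. By Lemma~\ref{param}, these are their minimal values over all lifts.
\end{proof}

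The second one is a rank one formula.

\begin{lemm}\label{rankone}
Let $\alpha$ be a simple root and let $n\in N(\CC)$ represent $s_\alpha$. Let $u$ be a product of elements $x_\beta(c)$ with $\beta\in\Phi^-$, and let $b$ be the sum of the entries $c$ of the factors with $\beta=-\alpha$. Then, for $p\in\A$,
\[
\rho(nup)=p-\min\big(\alpha(p),\val b\big)\,\alpha^\vee .
\]
\end{lemm}

\begin{proof}
Let $\omega\in\Omega$, let $v$ be the lowest weight vector of weight $-\omega$, and put $k=\omega(\alpha^\vee)$. Under $e_{\pm\alpha}$, the vector $v$ generates a simple $\mathfrak{sl}_2$-module with weights $-\omega+j\alpha$, $0\le j\le k$, and highest vector $n^{-1}v$. For $\beta\in\Phi^-\setminus\{-\alpha\}$, this module is killed by $e_\beta$, since $-\omega+j\alpha+\beta$ is not a weight of $L$. Thus
\[
u^{-1}n^{-1}v=x_{-\alpha}(-b)\,n^{-1}v=\sum_{j=0}^kb^jv_j,\qquad 0\ne v_j\in L_{-\omega+(k-j)\alpha}.
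\]
The value of $\val_p$ on this vector is $-\omega(p)+k\min(\alpha(p),\val b)$. We conclude by Lemma~\ref{valret}.
\end{proof}

\section{Retractions}

\subsection{One reflection}

\begin{prop}\label{step}
Let $\pi$ be an LS path ending at $0$, let $\alpha$ be a simple root, and let $n\in N(\CC)$ represent $s_\alpha$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma$ is a generic lift of $\pi$, then $n\sigma$ is a lift of $F_\alpha\pi$.
\item If $\tau$ is a generic lift of $F_\alpha\pi$, then $nx_{-\alpha}(c)\tau$ is a lift of $\pi$ for some $c\in\OO$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases, the genericity condition is that no nonempty subfamily of the parameters has sum zero. For $u=u_a(r)$, the element $b$ of Lemma~\ref{rankone} is
\[
b(r)=\sum_{j\,:\,r_j>r,\ \beta_j=-\alpha}a_jt^{h(r_j)} .
\]
The times $r_j$ with $\beta_j=-\alpha$ are those at which $h$ is an integer and has negative left derivative. For $r\le r'$, it follows that
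\begin{equation}\label{nocancel}
\val\big(b(r)-b(r')\big)\ge\min_{[r,r']}h,\quad\text{with equality if this minimum is an integer less than }h(r).
\end{equation}
Indeed, in the latter case the first time at which the minimum is reached is such an $r_j$, and it lies in $\left]r,r'\right]$. The coefficient of the corresponding power of $t$ is then a nonempty sum of parameters.

\smallskip
(i) Since $b(1)=0$, \eqref{nocancel} gives $\val b(r)\ge m(r)$. By \eqref{integral}, equality holds if $h(r)>m(r)$. So $\min(h(r),\val b(r))=m(r)$ for all $r$, and $\rho(n\sigma)=F_\alpha\pi$ by Lemma~\ref{rankone} and \eqref{pitman}. Moreover $n$ fixes the endpoint $0$.

\smallskip
(ii) Let $\tilde h$ and $\tilde b$ be the analogues of $h$ and $b$ for $F_\alpha\pi$ and $\tau$. They also satisfy \eqref{nocancel}, and
\[
\tilde h=h-2m\ge-m\ge0 .
\]
Let $q$ be the last time at which $h$ reaches its minimum, and put $c=-\tilde b(q)$. As $\tilde h\ge0$, we have $c\in\OO$, so $nx_{-\alpha}(c)$ fixes the endpoint $0$. By Lemma~\ref{rankone} and \eqref{pitman}, it remains to show that
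\begin{equation}\label{goal}
\min\Big(\tilde h(r),\ \val\big(\tilde b(r)-\tilde b(q)\big)\Big)=-m(r)\quad\text{for all }r.
\end{equation}

We claim that the minimum of $\tilde h$ between $r$ and $q$ is $-m(r)$. If $r\le q$, then $m$ is constant on $[r,q]$ and $\tilde h(q)=-m(q)$, which gives the claim. If $r>q$, then $\tilde h\ge-m\ge-m(r)$ on $[q,r]$. Since $h(q)\le m(r)\le h(r)$, there is a last $r'\in[q,r]$ with $h(r')=m(r)$. Then $m(r')=m(r)$ and $\tilde h(r')=-m(r)$, as claimed.

By \eqref{nocancel}, both terms on the left of \eqref{goal} are thus at least $-m(r)$, and we are done if $\tilde h(r)=-m(r)$. Otherwise $h(r)>m(r)$, so $r\ne q$, and $-m(r)$ is an integer by \eqref{integral}. This integer is less than the value of $\tilde h$ at the left end of the interval between $r$ and $q$. For $r<q$ this is our assumption, and for $r>q$ the choice of $q$ gives $-m(r)<-m(q)=\tilde h(q)$. So the equality case of \eqref{nocancel} applies, and proves \eqref{goal}.
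\end{proof}

\subsection{Lifts and segments}

The following fact about the parameter set goes back to~\cite[Theorem 6.3]{GR08}. We include a proof in our coordinates.

\begin{lemm}\label{segment}
A generic lift of an LS path $\pi$ ending at $0$ is a segment.
\end{lemm}

\begin{proof}
Suppose first that some lift $\sigma$ is a segment, say $g\sigma(r)=p+r\lambda$. Let $a$ be generic and $\eta=\rho_+(g\sigma_a)$. The path $\eta$ ends at $p+\lambda$, its velocities lie in $W^v\lambda$ by \ref{cut}, and $\eta(0)\preceq p$ by Lemma~\ref{generic}. As $\omega(w\lambda)<\omega(\lambda)$ for $\omega\in\Omega$ and $w\lambda\ne\lambda$, this forces $\eta(r)=p+r\lambda$. By \ref{cut}, $g\sigma_a$ equals $u_1\eta,u_2\eta,\dots$ on consecutive closed intervals, with $u_k\in U^+$. The element $u_k^{-1}u_{k+1}$ fixes the point of $\eta$ at which the two intervals meet, hence all later points by \ref{fix}. Therefore $g\sigma_a=u_1\eta$, and $\sigma_a$ is a segment.

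Together with Proposition~\ref{step}, this shows that $\pi$ lifts to a segment if and only if $F_\alpha\pi$ does. Two paths related by $f_\alpha$ have the same image under $F_\alpha$. The property thus passes from the straight path, which is its own lift, to all LS paths.
\end{proof}

\subsection{Retractions of a generic segment}

For an LS path $\pi$ ending at $\mu$, let
\[
\Upsilon'_w(\pi)=\mu+wF_w(\pi-\mu)
\]
be the translate of $wf_w^{\max}(\pi)$ which ends at $\mu$. We can now prove~\cite[Theorem 3.3]{BG21}.

\begin{theo}\label{main}
Let $\pi$ be an LS path of shape $\lambda$ from $0$ to $\mu$, and let $w\in W^v$. There is a nonempty Zariski open subset $\OO_w$ of $\CC^\ell$, contained in $P(\pi)$, such that for all $a\in\OO_w$ the segment $\sigma_a=[x,\mu]$ satisfies
\[
\rho_{w\Sg_{-\infty}}([x,\mu])=\Upsilon'_w(\pi).
\]
In particular, $\OO_w$ is dense in $P(\pi)$, for the Zariski topology and for the usual one.
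\end{theo}

\begin{proof}
The element $\mu(t)\in T$ translates $\A$ by $-\mu$ and commutes with the retractions. It sends the lift of $\pi$ with parameter $a$ to the lift of $\pi-\mu$ with the same parameter. We may therefore work with paths ending at $0$.

For such a path $\pi$, let $R_w(\pi)$ be the value of $\rho(\bar w^{-1}\sigma)=w^{-1}\rho_{w\Sg_{-\infty}}(\sigma)$ on a generic lift $\sigma$. By Lemma~\ref{generic}, it is well defined, and
\begin{equation}\label{max}
\rho(\bar w^{-1}\sigma)\preceq R_w(\pi)\quad\text{for \emph{every} lift $\sigma$ of $\pi$.}
\end{equation}
In view of Lemma~\ref{segment}, we have to prove that $R_w(\pi)=F_w\pi$. We do so for all $\pi$, by induction on the length of $w$. For $w=1$ this is the definition of a lift. Otherwise, let $s=s_\alpha$ be the first letter of the reduced expression, and write $w=sw'$ and $\bar w=\bar s\bar w'$. As $F_w=F_{w'}F_\alpha$, it suffices to show that
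\[
R_w(\pi)=R_{w'}(F_\alpha\pi).
\]

Take a generic lift $\sigma$ of $\pi$. By Proposition~\ref{step}(i), $\bar s^{-1}\sigma$ is a lift of $F_\alpha\pi$. So \eqref{max} gives
\[
R_w(\pi)=\rho\big((\bar w')^{-1}\bar s^{-1}\sigma\big)\preceq R_{w'}(F_\alpha\pi).
\]

Take now a generic lift $\tau$ of $F_\alpha\pi$. By Proposition~\ref{step}(ii), some $\bar sx_{-\alpha}(c)\tau$ is a lift of $\pi$. Since $sw'$ is longer than $w'$, the root $(w')^{-1}\alpha$ is positive. Hence $(\bar w')^{-1}x_{-\alpha}(c)\bar w'$ lies in $U^-$, under which $\rho$ is invariant. So \eqref{max} gives
\[
R_{w'}(F_\alpha\pi)=\rho\big((\bar w')^{-1}\tau\big)=\rho\big((\bar w')^{-1}x_{-\alpha}(c)\tau\big)=\rho\big(\bar w^{-1}\,\bar sx_{-\alpha}(c)\tau\big)\preceq R_w(\pi).\qedhere
\]
\end{proof}

\begin{rema}
The definition of $R_w(\pi)$ involves no reduced expression, so the proof shows that $f_w^{\max}(\pi)$ depends only on $w$ and $\pi$. Also, $W^v$ is countable, so $\bigcap_w\OO_w$ is dense by Baire's theorem. One dense set of parameters thus serves for all $w$ at once.
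\end{rema}

\end{document}
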